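\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{thm}[pro]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}

\begin{document}
\title{SHORT PROOFS OF STRONG SINGULARITY\\ IN TYPE ${\mathrm{II}}_1$ FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sinclair and Smith proved that an infinite malnormal subgroup generates a
strongly singular subalgebra of a group factor, and that in the abelian case
this is a masa with Popa invariant $1$. We obtain their theorem from one
application of the Cauchy--Schwarz inequality on the space of cosets. We also
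give a short elementary proof of the later theorem that the same conclusions
hold for every singular masa.
\end{abstract}

\section{Introduction}\label{sec1}

A maximal abelian self-adjoint subalgebra (masa) of a type $II_1$ factor is
singular when it contains all of its normalizing unitaries, \cite{Dix}. There
are two quantitative forms of this condition: the invariant $\delta(\cdot)$ of
Popa, \cite{Po1}, and the strong singularity of Sinclair and Smith, \cite{SS}.
The central theorem of the latter paper, \cite[Theorem 3.3]{SS}, says that
$VN(G)$ is strongly singular in $VN(\Gamma)$ when $G$ is an infinite malnormal
subgroup, and that it is a masa with $\delta=1$ when $G$ is also abelian. All
the examples given there, from free, hyperbolic and amenable groups, come from
this theorem.

The shortest earlier proof known to us follows Robertson, Sinclair and Smith,
\cite[Lemmas 2.1 and 4.1]{RSS}; see also \cite{JS}. Writing $\bb E$ for the
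expectation onto $VN(G)$, it first finds $g\in G$ for which
$\bb E(xgy)=\bb E(x)g\bb E(y)$ on a given finite subset of the group algebra.
It then passes to an approximate identity of this form for arbitrary operators,
by approximating in both variables while controlling operator norms. It ends
with Pythagoras' theorem. We keep only this last step. The other two are
replaced by a single inequality, which bounds $\|\bb E(xgx^*)\|_2^2$ by a
matrix coefficient of the permutation representation on $\ell^2(G\backslash
\Gamma)$. It applies directly to every contraction $x$, so no operator has to be
approximated and no asymptotic multiplicativity has to be proved.

The second section contains the definitions and the Pythagorean step. The third
gives the inequality (Lemma \ref{lem3.1}), the main theorem (Theorem
\ref{thm3.2}) and the examples. The proof of the main theorem uses nothing from
the later sections.

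The last two sections deal with the results of \cite{SS} on general masas,
namely Theorems 4.7 and 5.3 of that paper. These have since been superseded:
every singular masa has $\delta=1$, by Popa, \cite{Po3}, and is strongly
singular, by Sinclair, Smith, White and Wiggins, \cite{SSWW}. The proof in
\cite{SSWW} quotes Popa's intertwining theorem, \cite{Po4}, which rests on the
basic construction. Mukherjee, \cite{Mu}, gave another proof in the separable
case by disintegrating the left--right measure. We prove both statements
(Theorem \ref{thm4.4}) using only finite partitions of the identity and the
polar decomposition, with no separability assumption.

Several ideas are borrowed. Lemma \ref{lem2.1} is the calculation of
\cite{SS} and \cite[Lemma 2.1]{RSS}. Malnormal subgroups were used to control
normalizers by Popa, \cite{Po2}. Lemma \ref{lem3.1} adapts the argument behind
Herz's majorization principle, \cite{He}, and fixed vectors on the coset space
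occur in Jolissaint's characterization of the weak asymptotic homomorphism
property, \cite[Theorem 2.5]{J}. The conclusion of Lemma \ref{lem4.2} is a form
of Popa's intertwining criterion, and behind its proof is the idea, found in
\cite{Mu}, that normalizers correspond to atoms of fibre measures. What we have
not found elsewhere is the direct bound of Lemma \ref{lem3.1} as a route to
strong singularity, and the majority argument which proves Lemma \ref{lem4.2}.

\section{Preliminaries}\label{sec2}

Let $\cl M$ be a type $II_1$ factor with normalized trace $\tr$, and put
$\langle x,y\rangle=\tr(y^*x)$ and $\|x\|_2=\langle x,x\rangle^{1/2}$. The
trace preserving conditional expectation $\bb E_{\cl N}$ onto a von Neumann
subalgebra $\cl N$ is a normal contractive $\cl N$-bimodule map, and is an
orthogonal projection for this inner product. We write it as $\bb E$ when the
subalgebra is understood, and we write $\cl U(\cl N)$ for the unitary group. For
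a linear map $\phi$ on $\cl M$, let
$\|\phi\|_{\infty,2}=\sup\{\|\phi(x)\|_2\colon \|x\|\le1\}$.

Following \cite{SS}, $\alpha(\cl N)$ is the supremum of the numbers $\alpha$
such that
\begin{equation}\label{eq2.1}
\|\bb E_{u\cl Nu^*}-\bb E_{\cl N}\|_{\infty,2}\ge\alpha\|u-\bb E_{\cl N}(u)\|_2,
\qquad u\in\cl U(\cl M),
\end{equation}
and $\cl N$ is strongly singular if $\alpha=1$ is allowed. For a masa $\cl A$,
Popa's invariant $\delta(\cl A)$ is the largest $\lambda$ such that
\begin{equation}\label{eq2.2}
\sup\{\|y-\bb E_{\cl A}(y)\|_2\colon y\in v\cl Av^*,\ \|y\|\le1\}
\ge\lambda\|v^*v\|_2
\end{equation}
whenever $v\neq0$ is a partial isometry with $vv^*$ and $v^*v$ orthogonal
projections in $\cl A$.

\begin{lem}\label{lem2.1}
Suppose that a von Neumann subalgebra $\cl N$ of $\cl M$ satisfies
\begin{equation}\label{eq2.3}
\inf_{w\in\cl U(\cl N)}\|\bb E(xwx^*)\|_2\le\|\bb E(x)\|_2,
\qquad x\in\cl M,\ \|x\|\le1.
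\end{equation}
Then $\cl N$ is strongly singular. If $\cl N$ is abelian, then it is a masa
and $\alpha(\cl N)=\delta(\cl N)=1$.
\end{lem}

\begin{proof}
For $u\in\cl U(\cl M)$ and $w\in\cl U(\cl N)$, the unitary $uwu^*$ is fixed by
$\bb E_{u\cl Nu^*}$. Hence
\[
\|\bb E_{u\cl Nu^*}-\bb E\|_{\infty,2}^2
\ge\sup_w\bigl(1-\|\bb E(uwu^*)\|_2^2\bigr)
\ge1-\|\bb E(u)\|_2^2=\|u-\bb E(u)\|_2^2 .
\]
In particular, unitaries commuting with $\cl N$ lie in $\cl N$, so an abelian
$\cl N$ is a masa.

Let $\cl N$ be abelian, let $v$ be as in (\ref{eq2.2}), and put $p=vv^*$,
$q=v^*v$. Then $\bb E(v)=p\bb E(v)q=0$, so (\ref{eq2.3}) makes
$\|\bb E(vwv^*)\|_2$ arbitrarily small, while $\|vwv^*\|_2=\|q\|_2$. No
contraction in $v\cl Nv^*$ has larger $\|\cdot\|_2$-norm, so the supremum in
(\ref{eq2.2}) equals $\|q\|_2$, and $\delta(\cl N)=1$. Finally, the left side of
(\ref{eq2.1}) is at most $1$, since a difference of orthogonal projections is a
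contraction. Choosing $v$ with $\tr(p)=1/2$ gives a unitary $u=v+v^*$ with
$\bb E(u)=0$, and so $\alpha(\cl N)\le1$.
\end{proof}

\section{Subgroups of discrete groups}\label{sec3}

Let $G$ be a subgroup of a discrete group $\Gamma$, and let
$\cl M=VN(\Gamma)$ and $\cl N=VN(G)$. We assume that $\Gamma$ has infinite
conjugacy classes (I.C.C.), so that $\cl M$ is a factor, and we identify
operators in $\cl M$ with their Fourier series in $\ell^2(\Gamma)$. For each
right coset $C=G\gamma$, let $P_C$ be the projection onto $\ell^2(C)$. Thus
$P_Gx=\bb E(x)$.

\begin{lem}\label{lem3.1}
Let $x\in\cl M$, $\|x\|\le1$, and define $f\in\ell^2(G\backslash\Gamma)$ by
$f(C)=\|P_Cx\|_2$. Then
\begin{equation}\label{eq3.1}
\|\bb E(xgx^*)\|_2^2\le\sum_{C\in G\backslash\Gamma}f(Cg^{-1})f(C),
\qquad g\in G.
\end{equation}
\end{lem}

\begin{proof}
Put $n=\bb E(xgx^*)$, a contraction in $\cl N$. Left multiplication by $\cl N$
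commutes with each $P_C$, so $\|P_C(nx)\|_2\le f(C)$. Right multiplication by
$g$ permutes the cosets, so $\|P_C(xg)\|_2=f(Cg^{-1})$. Now apply the
Cauchy--Schwarz inequality to each term of
\[
\|n\|_2^2=\tr(n^*xgx^*)=\langle xg,nx\rangle
=\sum_C\langle P_C(xg),P_C(nx)\rangle.\qedhere
\]
\end{proof}

The subgroup $G$ is malnormal if $\gamma^{-1}G\gamma\cap G=\{e\}$ for every
$\gamma\notin G$. This says that $G$ acts freely on the right cosets other than
$G$ itself. Here is \cite[Theorem 3.3]{SS}.

\begin{thm}\label{thm3.2}
Let $G$ be an infinite malnormal subgroup of a discrete I.C.C. group $\Gamma$,
and let $\cl N=VN(G)$.
\begin{itemize}
\item[(i)] Every unitary $u\in VN(\Gamma)$ satisfies
$\|u-\bb E_{\cl N}(u)\|_2\le\|\bb E_{u\cl Nu^*}-\bb E_{\cl N}\|_{\infty,2}$.
\item[(ii)] When $G$ is abelian, $\cl N$ is a strongly singular masa and
$\alpha(\cl N)=\delta(\cl N)=1$.
\end{itemize}
\end{thm}

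\begin{proof}
Take $x$ and $f$ as in Lemma \ref{lem3.1}, and let $g_1,g_2,\ldots$ be distinct
elements of $G$. For $C\ne G$ the cosets $Cg_k^{-1}$ are distinct, so
$f(Cg_k^{-1})\to0$. The translates $C\mapsto f(Cg_k^{-1})$, which all have the
same $\ell^2$-norm, therefore converge pointwise, and hence weakly, to
$f(G)1_{\{G\}}$. Thus the right side of (\ref{eq3.1}) tends to
$f(G)^2=\|\bb E(x)\|_2^2$. This gives (\ref{eq2.3}), and Lemma \ref{lem2.1}
applies.
\end{proof}

The examples of \cite{SS} need only a check of malnormality. An element $a$ is
prime if $a=b^n$ forces $n=\pm1$.

\begin{cor}\label{cor3.3}
The conclusions of Theorem \ref{thm3.2} hold in each of the following cases.
\begin{itemize}
\item[(i)] $\Gamma=\bb F_m$, $2\le m\le\infty$, and $G$ is generated by a
non-empty subset of the free generators.
\item[(ii)] $\Gamma$ is a torsion free non-elementary hyperbolic group, and $G$
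is generated by a prime element $a$.
\item[(iii)] $\Gamma$ is the affine group of the algebraic closure of a finite
field, and $G$ is the abelian subgroup fixing $0$. Here $VN(\Gamma)$ is the
hyperfinite type $II_1$ factor.
\end{itemize}
\end{cor}

\begin{proof}
These groups are well known to be I.C.C., and in each case $G$ is infinite.

\noindent(i)~~Any $\gamma\notin G$ lies in $G\gamma_0G$ for a reduced word
$\gamma_0$ whose first and last letters are outside $G$. For $e\ne g\in G$ there
is no cancellation in $\gamma_0^{-1}g\gamma_0$, so this element is not in $G$.

\noindent(ii)~~In a hyperbolic group, the non-zero powers of an element of
infinite order all have the same two fixed points on the boundary, and the
stabilizer $H$ of this pair is virtually cyclic, \cite[Chapter 8]{GH}. For the
element $a$, the group $H$ is torsion free and hence cyclic, and $H=G$ because
$a$ is prime. If $\gamma^{-1}a^j\gamma=a^k$ with $j,k\ne0$, then $\gamma$
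preserves the pair, so $\gamma\in G$.

\noindent(iii)~~This example is from \cite{Dix}. An affine map with two fixed
points is the identity, so $G$ is malnormal. The factor is hyperfinite because
$\Gamma$ is an increasing union of finite groups.
\end{proof}

\begin{rem}\label{rem3.4}
In \cite{SS} the hyperbolic groups are described as I.C.C., and this is taken
there to mean torsion free. It is the absence of torsion which is needed. If
$r,s,t$ are the generators of the I.C.C. hyperbolic group
$\bb Z_2*\bb Z_2*\bb Z_2$, then $st$ is prime, but $s$ normalizes the subgroup
that it generates. $\hfill\square$
\end{rem}

\section{Asymptotic homomorphisms and singular masas}\label{sec4}

For abelian $\cl A\subseteq\cl M$, the expectation $\bb E=\bb E_{\cl A}$ is
called an asymptotic homomorphism in \cite{SS} if, for some
$w\in\cl U(\cl A)$,
\[
\lim_{|k|\to\infty}\|\bb E(xw^ky)-\bb E(x)\bb E(y)w^k\|_2=0,\qquad x,y\in\cl M.
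\]
Taking $\|x\|\le1$ and $y=x^*$ gives (\ref{eq2.3}) at once, so Lemma
\ref{lem2.1} contains \cite[Theorem 4.7]{SS}:

\begin{cor}\label{cor4.1}
An abelian subalgebra $\cl A$ whose expectation is an asymptotic homomorphism is
a strongly singular masa, and $\delta(\cl A)=1$.
\end{cor}

We now show that singularity alone implies (\ref{eq2.3}). Fix a masa $\cl A$. A
partition will mean a finite set $P$ of orthogonal projections in $\cl A$ with
sum $1$; partitions are directed by refinement. For $x\in\cl M$, let $X_x$ be
the ultraweakly closed linear span of $\cl Ax\cl A$, and let
\[
c(x)=\inf_P\sum_{p\in P}\|\bb E(xpx^*)\|_2^2 .
\]

\begin{lem}\label{lem4.2}
If $X_x$ contains no $y\ne0$ with $y^*\cl Ay\subseteq\cl A$, then $c(x)=0$.
\end{lem}

\begin{proof}
We first prove that
\begin{equation}\label{eq4.1}
c(z)\le\tfrac12\|\bb E(zz^*)\|_2^2,\qquad z\in X_x.
\end{equation}
By scaling, assume that $\|z\|\le1$. For a projection $p\in\cl A$, put
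$\phi(p)=\bb E(zpz^*)$, and let $\theta(p)\in\cl A$ be the spectral projection
of $\phi(p)-\phi(1-p)$ for $(0,\infty)$. Viewing $\cl A$ as an algebra of
functions, $\theta(p)$ is the set where $\phi(p)$ is a strict majority of
$\phi(1)$. Thus $\theta$ preserves order and orthogonality, and
\begin{equation}\label{eq4.2}
\phi(p)\le\tfrac12\phi(1)+\theta(p).
\end{equation}

The maps $\Pi_P(\xi)=\sum_{p\in P}\theta(p)\xi p$ are orthogonal projections on
$L^2(\cl M,\tr)$. They decrease under refinement because $\theta$ preserves
order, and $\|\Pi_Pz\|\le1$ because $\theta$ preserves orthogonality. So
$\Pi_Pz$ converges in $\|\cdot\|_2$ to an element $y\in X_x$ which is fixed by
every $\Pi_P$. The partition $\{p,1-p\}$ gives $yp=\theta(p)yp=\theta(p)y$, and
hence
\[
(y^*ay)p=y^*a\theta(p)y=p(y^*ay),\qquad a\in\cl A.
\]
Since $\cl A$ is a masa, $y^*\cl Ay\subseteq\cl A$, and so $y=0$ by hypothesis.
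Multiplying (\ref{eq4.2}) by $\phi(p)$, taking the trace and summing, we obtain
\[
c(z)\le\sum_{p\in P}\|\phi(p)\|_2^2\le\tfrac12\|\phi(1)\|_2^2+\|\Pi_Pz\|_2^2 .
\]
The last term tends to $\|y\|_2^2=0$, which proves (\ref{eq4.1}).

Given any partition $P$, we may subdivide its members independently, so
\[
c(x)\le\sum_{p\in P}c(xp)\le\tfrac12\sum_{p\in P}\|\bb E(xpx^*)\|_2^2
\]
by (\ref{eq4.1}). The infimum over $P$ gives $c(x)\le c(x)/2$.
\end{proof}

\begin{lem}\label{lem4.3}
Let $\cl A$ be singular. If $\bb E(y)=0$ and $y^*\cl Ay\subseteq\cl A$, then
$y=0$.
\end{lem}

\begin{proof}
Suppose first that $y\cl Ay^*\subseteq\cl A$ as well; this case is standard.
For a projection $r\in\cl A$, let $t=(1-r)yr$ have polar decomposition $v|t|$.
Then $|t|\in\cl A$, and $t(|t|+\vp)^{-1}\to v$ boundedly in $\|\cdot\|_2$ as
$\vp\to0$, so $v\cl Av^*$ and $v^*\cl Av$ lie in $\cl A$. The projections
$p=vv^*\le1-r$ and $q=v^*v\le r$ belong to $\cl A$, and the self-adjoint unitary
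$u=v+v^*+1-p-q$ satisfies
\[
uau=vav^*+v^*av+(1-p-q)a\in\cl A,\qquad a\in\cl A.
\]
By singularity $u\in\cl A$, so $v=puq=0$. Thus $(1-r)yr=0$ for every $r$. It
follows that $y$ commutes with $\cl A$, and so $y=\bb E(y)=0$.

In general, every $z\in X_{y^*}$ satisfies $\bb E(z)=0$ and
$z\cl Az^*\subseteq\cl A$, by the normality of $\bb E$ and the separate
ultraweak continuity of multiplication. By the first case, no such $z\neq0$ has
$z^*\cl Az\subseteq\cl A$, so $c(y^*)=0$ by Lemma \ref{lem4.2}. But for every
partition $P$,
\[
\sum_{p\in P}\|\bb E(y^*py)\|_2^2=\sum_{p\in P}\|y^*py\|_2^2
=\Bigl\|\sum_{p\in P}pyy^*p\Bigr\|_2^2\ge\tr(yy^*)^2 .
\]
Hence $y=0$.
\end{proof}

\begin{thm}\label{thm4.4}
Every singular masa $\cl A$ in a type $II_1$ factor is strongly singular, and
$\alpha(\cl A)=\delta(\cl A)=1$.
\end{thm}

\begin{proof}
Let $\|x\|\le1$, and put $a=\bb E(x)$ and $b=x-a$. Since $\bb E$ vanishes on
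$X_b$, the two lemmas give $c(b)=0$. Given $\vp>0$, choose $P$ with
$\sum_{p\in P}\|\bb E(bpb^*)\|_2^2<\vp^2$. This sum is the average of
$\|\bb E(bwb^*)\|_2^2$ over the unitaries $w=\sum_{p\in P}\pm p$, so one of them
has $\|\bb E(bwb^*)\|_2<\vp$. Then
\[
\|\bb E(xwx^*)\|_2=\|awa^*+\bb E(bwb^*)\|_2\le\|a\|_2+\vp .
\]
This is (\ref{eq2.3}), and Lemma \ref{lem2.1} completes the proof.
\end{proof}

\section{Comparison of the two invariants}\label{sec5}

The inequality $\delta(\cl A)\ge\alpha(\cl A)/\sqrt5$ of
\cite[Theorem 5.3]{SS} now follows in its sharp form, which is due to
\cite{Po3,SSWW}.

\begin{cor}\label{cor5.1}
Every masa $\cl A$ in a type $II_1$ factor has $\delta(\cl A)=\alpha(\cl A)$.
The common value is $1$ if $\cl A$ is singular, and $0$ otherwise.
\end{cor}

\begin{proof}
By Theorem \ref{thm4.4}, we may assume that some unitary $u\notin\cl A$
normalizes $\cl A$. Then $\alpha(\cl A)=0$ by (\ref{eq2.1}). Choose a projection
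$r\in\cl A$ with $u^*ru\ne r$. These two projections have the same trace, so
$q=r(1-u^*ru)$ is non-zero, and $q\le r$ while $uqu^*\le1-r$. The partial
isometry $v=uq$ may therefore be used in (\ref{eq2.2}). Since
$v\cl Av^*\subseteq\cl A$, we get $\delta(\cl A)=0$.
\end{proof}

\end{document}
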